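\documentclass[onecolumn,10pt,journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\bc}{\boldsymbol c}
\newcommand{\bw}{\boldsymbol w}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\by}{\boldsymbol y}
\newcommand{\bX}{\boldsymbol X}
\newcommand{\bY}{\boldsymbol Y}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\ind}{\mathbf 1}

\begin{document}

\title{Rewriting Without Reading: The Capacity of Write-Once and Endurance-Limited Memories with an Uninformed Encoder}
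\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rewriting codes usually read the memory before they write to it. We study what can be stored when this read is skipped, both in \emph{write-once memories} (\emph{WOM}) and in \emph{endurance-limited memories} (\emph{ELM}), whose cells can change at most $\ell$ times. Two questions about such encoders have remained open in the WOM models introduced by Wolf, Wyner, Ziv, and K\"orner in 1984.

The first is the capacity region when neither the encoder nor the decoder knows the previous state. We determine this region for every number of writes $t$ and every number of cell levels: it is achieved by time sharing and by treating the earlier writes as noise. We also determine the corresponding ELM region for $t=\ell+1$. The second question concerns a decoder that does know the previous state. Here the sum-rate $\log(t+1)$ is achievable in a binary WOM with vanishing error, and it was not known whether it is achievable with zero error. We prove that it is not, for every $t\ge3$, and that the zero-error sum-rate is less than $9$ bits per cell however large $t$ is. More generally, the maximum zero-error sum-rate of an ELM with an uninformed encoder lies between $\ell$ and $9\ell$ for all $t\ge\ell$.
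\end{abstract}

\section{Introduction}

The cells of a non-volatile memory cannot be changed freely. A flash cell can only be raised between two erasures, and a cell of a phase-change or resistive memory stops responding after a limited number of switches. Rewriting codes store a sequence of messages under such restrictions. The basic model is the \emph{write-once memory} (\emph{WOM}) of Rivest and Shamir~\cite{RS82}, in which a binary cell changes at most once. Chee, Horovitz, Vardy, Vu, and Yaakobi~\cite{ELM} generalized it to the \emph{endurance-limited memory} (\emph{ELM}), in which a cell changes at most $\ell$ times.

Most rewriting codes choose the next word after reading the current one, which adds a read to every write. An \emph{uninformed} encoder avoids this cost, since its word depends on the message alone. Wolf, Wyner, Ziv, and K\"orner~\cite{WWZK84} studied such encoders for a binary WOM with $t$ writes. If the decoder knows the previous state, then an uninformed encoder attains the sum-rate $\log(t+1)$ with vanishing error, just as an informed one does. If the decoder is also uninformed, then the maximum sum-rate increases with $t$ only to $\pi^2/(6\ln2)\approx2.37$.

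Two questions were left. The first is which individual rates are achievable when both sides are uninformed. The difficulty already appears for $t=2$. Suppose that the first write sets each cell with probability $\alpha$. A second decoder that regards these cells as noise sees a Z-channel. But the first word comes from a known codebook, and the decoder could exploit its structure. In closely related two-user channels, correlating the symbols of the codewords is known to beat even the Han--Kobayashi scheme~\cite{NXY15}. We show that in a WOM no such gain is possible, for any number of writes and any number of levels.

The second question is whether $\log(t+1)$ is achievable with \emph{zero} error by an uninformed encoder and an informed decoder. The answer is yes for $t=2$, and it is yes for all $t$ when the encoder is informed. The general case is recorded as open in~\cite[Sec.~IV]{ELM}, and its extension to ELM is left open in~\cite[Sec.~VI]{ELM}. We show that the answer is no for every $t\ge3$. In fact, the zero-error sum-rate is bounded independently of $t$.

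Section~\ref{sec:def} defines the models and describes earlier work and our results. Section~\ref{sec:DU} determines the capacity region of WOM with an uninformed encoder and decoder, and Section~\ref{sec:DUELM} does so for ELM with $t=\ell+1$. Section~\ref{sec:zero} proves the zero-error bound. Section~\ref{sec:comp} compares the zero-error and $\epsilon$-error cases, and Section~\ref{sec:concl} lists what remains open.

\section{Definitions and Preliminaries}\label{sec:def}

Logarithms are to base $2$, and $h$ is the binary entropy function. We write $[q]=\{0,\ldots,q-1\}$. The cells are numbered $1,\ldots,n$. For a word $\bx$, we let $\bx^{<k}$ be its first $k-1$ entries and $|\bx|$ its Hamming weight. The words used on write $j$ carry the subscript $j$, so the $k$-th entry of $\bx_j$ is $x_{j,k}$.

\begin{definition}
In both of the following memories, all cells start at $0$.
\begin{enumerate}
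\item In a \emph{$q$-ary WOM}, writing $\bx\in[q]^n$ over the state $\by$ gives the state $\max\{\bx,\by\}$, taken entrywise.
\item In an \emph{$\ell$-change ELM}, a cell is \emph{dead} once it has changed $\ell$ times, and is \emph{alive} until then. Writing $\bx\in[2]^n$ sets each live cell $k$ to $x_k$ and leaves the dead cells unchanged.
\end{enumerate}
\end{definition}

The case $\ell=1$ is the binary WOM. We use the model names of~\cite{ELM}.

\begin{definition}
A $t$-write code with an \emph{uninformed encoder} (EU) consists of maps $\mathcal E_j$ from $[M_j]$ to words of length $n$, and of a decoder for each write $1\le j\le t$. To store $m\in[M_j]$ on write $j$, the word $\mathcal E_j(m)$ is written. In the \emph{EU:DU} model, decoder $j$ sees only the state after write $j$. In the \emph{EU:DIA} model of an ELM, it also sees how many times each cell changed before write $j$. In the \emph{EU:DI} model of a WOM, it also sees the state before write $j$.
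\end{definition}

The messages are independent and uniform. A tuple $(R_1,\ldots,R_t)$ of nonnegative rates is \emph{$\epsilon$-error achievable} if, for every $\epsilon>0$, some code has $n^{-1}\log M_j\ge R_j-\epsilon$ and error probability at most $\epsilon$ on every write $j$. It is \emph{zero-error achievable} if the error probabilities can be taken to be $0$. The \emph{capacity region} is the set of achievable tuples, and the \emph{maximum sum-rate} is the supremum of $\sum_jR_j$ over it. For an ELM we denote them as in $\cC^{EU:DU,\epsilon}_{t,\ell}$ and $\cR^{EU:DIA,z}_{t,\ell}$, where $z$ stands for zero error. For a $q$-ary WOM we write $\cC^{EU:DU,\epsilon}_t(q)$ and $\cR^{EU:DI,z}_t(q)$.

The next lemma collects the standard coding arguments that we need.

\begin{lemma}\label{lem:std}
The following hold for both memories.
\begin{enumerate}
\item Write independent random symbols $X_1,\ldots,X_t$ to one cell, and let $O_j$ be what decoder $j$ sees of this cell. Then $(I(X_j;O_j))_{j=1}^t$ is $\epsilon$-error achievable, and so is every convex combination of such tuples.
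\item Let $\cK\subseteq[0,\infty)^t$ be closed, and closed under decreasing coordinates within $[0,\infty)^t$. Suppose that $(n^{-1}I(\bX_j;\bY_j))_{j=1}^t\in\cK$ for every $n$ and all independent random words $\bX_1,\ldots,\bX_t$, where $\bY_j$ is the state after write $j$. Then the $\epsilon$-error capacity region of the EU:DU model is contained in $\cK$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
For 1), draw the codebooks independently, with all entries of codebook $j$ i.i.d.\ copies of $X_j$. Averaged over the earlier codebooks and messages, write $j$ sees the memoryless channel from $X_j$ to $O_j$. By the random coding theorem~\cite{CT}, the expected sum of the $t$ error probabilities tends to $0$ as $n\to\infty$ at any smaller rates. Convex combinations are obtained by using such codes on disjoint groups of cells. For 2), the codewords of the $t$ writes are independent, and Fano's inequality gives $(1-\epsilon)\log M_j-h(\epsilon)\le I(\bX_j;\bY_j)$ for $\epsilon\le1/2$. Divide by $n$ and let $\epsilon\to0$.
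\end{IEEEproof}

\subsection{Related Work}

The capacity of WOM with an informed encoder was found in~\cite{WWZK84,H85}, and for general cells in~\cite{FV99}. Horovitz and Yaakobi~\cite{HY17} studied all four WOM models for $q$-ary cells, gave constructions with an uninformed encoder, and found the $\epsilon$-error capacity region of the EU:DI model. For the EU:DU model, the rates obtained by treating earlier writes as noise go back to~\cite{WWZK84}, and two-write codes with these rates are a component of the ELM codes in~\cite[Sec.~VII]{ELM}. To our knowledge, a matching converse for general $t$ was available only for the sum-rate.

The two-write EU:DU model is a Z-interference channel in which one receiver is noiseless. The sum capacity of such channels was found by Ahlswede and Cai~\cite{AC06}. Liu and Goldsmith~\cite{LG09} found the capacity region of a class of Z-interference channels under symmetry conditions, which a WOM does not satisfy. Nair, Xia, and Yazdanpanah~\cite{NXY15} showed that treating interference as noise is optimal for weighted sum-rates that favor the noiseless user. For the other weights, they gave binary channels on which the Han--Kobayashi region is strictly smaller than the capacity region.

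With zero error, the EU:DI model is a problem about set families. For two families it is the one-sided version of the problem of cancellative pairs~\cite{T00,FH26}, and information sets of linear codes, as in~\cite{T00}, achieve the sum-rate $\log3$. For more writes we know of no earlier upper bound below $\log(t+1)$.

\subsection{Our Contribution}

Theorem~\ref{thm:DU} gives the capacity region of the $q$-ary EU:DU WOM for all $t$ and $q$. Its converse starts with the conditioning step used to prove Shearer's inequality~\cite{CGFS86}. This yields an outer bound that looks too weak, because it allows each cell to be partly predictable from the others. The new step, Lemma~\ref{lem:replace}, shows that any such predictability can be traded for sparser memoryless writes, with no loss of rate on any write. Theorem~\ref{thm:DUELM} gives the EU:DU region of an ELM for $t=\ell+1$, using a convexity argument in the style of Mrs.\ Gerber's lemma~\cite{WZ73}.

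Theorem~\ref{thm:zero} shows that $\ell\le\cR^{EU:DIA,z}_{t,\ell}\le\frac{80}{9}\ell$ for all $t\ge\ell$. Thus, with an uninformed encoder and zero error, coding gains at most a constant factor over writing $\ell$ uncoded words. The proof restricts a code to a random subset of the cells. The estimate for one codebook, Lemma~\ref{lem:fiber}, is an entropy form of the encoding argument of Alweiss, Lovett, Wu, and Zhang~\cite{ALWZ21}; see also~\cite{MNSZ22}. Finally, Theorem~\ref{thm:strict} shows that the zero-error and $\epsilon$-error sum-rates of the binary WOM differ for every $t\ge3$, and Construction~\ref{con:28} shows that a third write is nevertheless useful.

\section{The Capacity of the EU:DU Model for WOM}\label{sec:DU}

In this section we define a region $\cW_{t,q}$ and prove that it is the capacity region. Let $\bw=(w_{j,i})$ be an array with entries in $[0,1]$, indexed by the writes $1\le j\le t$ and the levels $1\le i\le q-1$. For $0\le j\le t$, set
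\[
z_{j,i}=\prod_{s=1}^{j}w_{s,i},\qquad F_{j,i}=\prod_{u=i+1}^{q-1}z_{j,u},
\]
where empty products equal $1$. For $1\le j\le t$, set
\begin{equation}\label{eq:Ij}
I_j(\bw)=\sum_{i=1}^{q-1}F_{j,i}\Big(h(z_{j,i})-w_{j,i}\,h(z_{j-1,i})\Big).
\end{equation}
We define
\[
\cW_{t,q}=\operatorname{conv}\bigcup_{\bw}\Big\{(R_1,\ldots,R_t)\ \Big|\ 0\le R_j\le I_j(\bw)\text{ for all }1\le j\le t\Big\}.
\]
This set is compact, since each $I_j$ is continuous.

\begin{theorem}\label{thm:DU}
For all $t\ge1$ and $q\ge2$, we have $\cC^{EU:DU,\epsilon}_t(q)=\cW_{t,q}$. In particular, the capacity region of the binary WOM is the convex hull of the nonnegative tuples that satisfy
\[
R_j\le h(w_1\cdots w_j)-w_j\,h(w_1\cdots w_{j-1}),\qquad1\le j\le t,
\]
for some $w_1,\ldots,w_t\in[0,1]$.
\end{theorem}

The direct part is proved in Subsection~\ref{sub:direct} and the converse part in Subsection~\ref{sub:converse}. Both use the following identity.

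\begin{lemma}\label{lem:layers}
Let $Y$ take values in $[q]$, let $U$ be a finite random variable, and let $x\in[q]$. Then
\[
H(\max\{Y,x\}\mid U)=\sum_{i=x+1}^{q-1}\Pr(Y\le i)\,H\big(\ind\{Y<i\}\mid U,\ Y\le i\big).
\]
\end{lemma}
\begin{IEEEproof}
Knowing $\max\{Y,x\}$ is the same as knowing $\ind\{Y<i\}$ for $i=q-1,q-2,\ldots,x+1$. Apply the chain rule in this order. The indicators preceding the one for $i$ either determine $Y$, when $Y>i$, or reveal exactly that $Y\le i$.
\end{IEEEproof}

\subsection{Direct Part of Theorem~\ref{thm:DU}}\label{sub:direct}

Given $\bw$, let $X_1,\ldots,X_t$ be independent with
\begin{equation}\label{eq:law}
\Pr(X_j\le i)=\prod_{u=i+1}^{q-1}w_{j,u},\qquad i\in[q].
\end{equation}
Let $Y_0=0$ and $Y_j=\max\{Y_{j-1},X_j\}$. For $1\le i\le q-1$, independence gives
\begin{equation}\label{eq:cdf}
\Pr(Y_j\le i)=F_{j,i},\qquad\Pr(Y_j<i)=F_{j,i}z_{j,i},\qquad\Pr(X_j<i)\,F_{j-1,i}=F_{j,i}w_{j,i}.
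\end{equation}
Lemma~\ref{lem:layers} with constant $U$ now gives $H(Y_j)=\sum_iF_{j,i}h(z_{j,i})$ and $H(Y_j\mid X_j)=\sum_iF_{j,i}w_{j,i}h(z_{j-1,i})$. Hence $I(X_j;Y_j)=I_j(\bw)$, and $\cW_{t,q}$ is achievable by Lemma~\ref{lem:std}.

\subsection{Converse Part of Theorem~\ref{thm:DU}}\label{sub:converse}

We first state the key lemma for one level of one cell. In its application, $z_j$ is the probability that the level is still unused after write $j$, and $a_j$ is the uncertainty about this event given the preceding cells. Memoryless writes have $a_j=h(z_j)$, whereas structured codebooks may have $a_j<h(z_j)$.

\begin{lemma}\label{lem:replace}
Let $w_1,\ldots,w_t\in(0,1]$ and $z_j=w_1\cdots w_j$. Let $a_0=0$, and suppose that
\[
w_ja_{j-1}\le a_j\le h(z_j),\qquad1\le j\le t.
\]
Then there are $w'_1,\ldots,w'_t\in(0,1]$ whose products $z'_j=w'_1\cdots w'_j$ satisfy, for all $1\le j\le t$,
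\[
z'_j\ge z_j\qquad\text{and}\qquad h(z'_j)-w'_j\,h(z'_{j-1})=a_j-w_ja_{j-1}.
\]
\end{lemma}
\begin{IEEEproof}
Put $r_j=a_j-w_ja_{j-1}\ge0$ and $g(z)=h(z)/z$. We construct $z'_j$ inductively so that
\begin{equation}\label{eq:inv}
z'_j\ge z_j\qquad\text{and}\qquad g(z'_j)\le a_j/z_j.
\end{equation}
This holds for $z'_0=z_0=1$. Suppose that it holds for $j-1$. Then $z_j\le z_{j-1}\le z'_{j-1}$. On the interval $[z_j,z'_{j-1}]$, consider the continuous function $\psi(z)=h(z)-z\,g(z'_{j-1})$. At the endpoints,
\[
\psi(z'_{j-1})=0\le r_j,\qquad\psi(z_j)\ge a_j-z_j\frac{a_{j-1}}{z_{j-1}}=r_j.
\]
So there is $z'_j\in[z_j,z'_{j-1}]$ with $\psi(z'_j)=r_j$. With $w'_j=z'_j/z'_{j-1}$, this is the required equality. Dividing it by $z'_j$ gives
\[
g(z'_j)=g(z'_{j-1})+\frac{r_j}{z'_j}\le\frac{a_{j-1}}{z_{j-1}}+\frac{r_j}{z_j}=\frac{a_j}{z_j},
\]
which proves~\eqref{eq:inv} for $j$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of the converse part]
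Let $\bX_1,\ldots,\bX_t$ be independent random words in $[q]^n$. Let $\bY_0=\boldsymbol 0$ and $\bY_j=\max\{\bY_{j-1},\bX_j\}$. By Lemma~\ref{lem:std}, it suffices to prove that $(n^{-1}I(\bX_j;\bY_j))_j\in\cW_{t,q}$. Mutual information is continuous in the input laws and $\cW_{t,q}$ is closed. We may therefore assume that each $\bX_j$ equals $\boldsymbol 0$ with positive probability.

The prefix $\bY_j^{<k}$ is a function of $(\bY_{j-1}^{<k},\bX_j)$. By the chain rule,
\begin{equation}\label{eq:chain}
I(\bX_j;\bY_j)\le\sum_{k=1}^nr_{j,k},\qquad r_{j,k}=H\big(Y_{j,k}\mid\bY_j^{<k}\big)-H\big(Y_{j,k}\mid\bY_{j-1}^{<k},\bX_j\big).
\end{equation}
Fix a cell $k$. We will find one array $\bw'$ such that $r_{j,k}\le I_j(\bw')$ for all $j$.

Let $w_{j,i}=\Pr(X_{j,k}<i\mid X_{j,k}\le i)\in(0,1]$. Then~\eqref{eq:law} and~\eqref{eq:cdf} hold for the symbols $X_{j,k}$ and $Y_{j,k}$. Define
\[
a_{j,i}=H\big(\ind\{Y_{j,k}<i\}\mid\bY_j^{<k},\ Y_{j,k}\le i\big),
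\]
so that $a_{0,i}=0$. Lemma~\ref{lem:layers} with $x=0$ gives $H(Y_{j,k}\mid\bY_j^{<k})=\sum_iF_{j,i}a_{j,i}$. Since $\bX_j$ is independent of $\bY_{j-1}$, the same lemma with $x=X_{j,k}$ gives
\[
H\big(Y_{j,k}\mid\bY_{j-1}^{<k},\bX_j\big)=\sum_i\Pr(X_{j,k}<i)\,F_{j-1,i}\,a_{j-1,i}=\sum_iF_{j,i}\,w_{j,i}\,a_{j-1,i}.
\]
Therefore
\begin{equation}\label{eq:rjk}
r_{j,k}=\sum_{i=1}^{q-1}F_{j,i}\big(a_{j,i}-w_{j,i}a_{j-1,i}\big).
\end{equation}

Next we check the hypotheses of Lemma~\ref{lem:replace} at each level $i$. Dropping the conditioning on the prefix gives $a_{j,i}\le h(z_{j,i})$. For the lower bound, condition on the event
\[
\{Y_{j,k}\le i\}=\{X_{j,k}\le i\}\cap\{Y_{j-1,k}\le i\}.
\]
Given this event, $\bX_j$ and $\bY_{j-1}$ are still independent, and $X_{j,k}<i$ has probability $w_{j,i}$. Moreover, $\ind\{Y_{j,k}<i\}=\ind\{X_{j,k}<i\}\,\ind\{Y_{j-1,k}<i\}$. Replacing $\bY_j^{<k}$ by the finer variable $(\bY_{j-1}^{<k},\bX_j)$ thus gives
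\[
a_{j,i}\ge H\big(\ind\{Y_{j,k}<i\}\mid\bY_{j-1}^{<k},\bX_j,\ Y_{j,k}\le i\big)=w_{j,i}\,a_{j-1,i}.
\]

Apply Lemma~\ref{lem:replace} to each level separately. It gives an array $\bw'$ with $z'_{j,i}\ge z_{j,i}$ and
\[
h(z'_{j,i})-w'_{j,i}\,h(z'_{j-1,i})=a_{j,i}-w_{j,i}a_{j-1,i}\ge0
\]
for all $j$ and $i$. In particular, $F'_{j,i}\ge F_{j,i}$. Comparing~\eqref{eq:Ij} with~\eqref{eq:rjk}, we get $0\le r_{j,k}\le I_j(\bw')$ for all $j$. Hence $(r_{1,k},\ldots,r_{t,k})\in\cW_{t,q}$ for every $k$. Averaging over $k$ and using~\eqref{eq:chain} completes the proof.
\end{IEEEproof}

\begin{example}\label{ex:two}
For $s\in[0,1/2]$, let
\begin{equation}\label{eq:zeta}
\zeta(s)=\max_{0\le z\le1}\Big(h(z)-z\,\frac{h(s)}{1-s}\Big)=\log\Big(1+2^{-h(s)/(1-s)}\Big).
\end{equation}
The maximizer is at most $1/2$, so it has the form $z=w(1-s)$ with $w\in[0,1]$. Thus $\zeta(s)$ is the capacity of the Z-channel with crossover probability $s$. For $t=q=2$, the capacity region is the convex hull of the rectangles with corners $(R_1,R_2)=(h(\alpha),\zeta(\alpha))$, $0\le\alpha\le1/2$. The convex hull cannot be omitted. Indeed, as $\alpha\to0$ we have $\alpha=o(R_1)$, and hence
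\[
R_2=1-\frac{R_1}{2}+\Big(\frac{\ln2}{8}+o(1)\Big)R_1^2.
\]
The curve therefore lies above its tangent at $(0,1)$ and is not concave.
\end{example}

\section{The EU:DU Model for ELM with $t=\ell+1$}\label{sec:DUELM}

For $t\le\ell$ no write meets a dead cell, so the first nontrivial case is $t=\ell+1$. We solve it for every $\ell$. The proof uses the following lemma, which is proved in the Appendix.

\begin{lemma}\label{lem:mgl}
Let $P$ be a random variable in $[0,1]$, and let $p\in[0,1/2]$ satisfy $h(p)=\E h(P)$. Then $\E P\ge p$, and $\E h(cP)\ge h(cp)$ for every $c\in[0,1]$.
\end{lemma}

\begin{theorem}\label{thm:DUELM}
For all $\ell\ge1$, the region $\cC^{EU:DU,\epsilon}_{\ell+1,\ell}$ is the convex hull of the nonnegative tuples that satisfy
\[
R_j\le h(p_j)\quad(1\le j\le\ell),\qquad R_{\ell+1}\le\zeta(p_1p_2\cdots p_\ell)
\]
for some $p_1,\ldots,p_\ell\in[0,1/2]$.
\end{theorem}
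\begin{IEEEproof}
The first $\ell$ writes are noiseless. A cell is dead after them exactly when it received the sequence $1,0,1,0,\ldots$ of length $\ell$. Complement the words of the even-numbered writes among the first $\ell$. If $\ell$ is even, also complement the last word and the last state. After this relabeling, the last state is
\[
\bY=\bX_{\ell+1}\vee(\bX_1\wedge\cdots\wedge\bX_\ell).
\]
Taking Bernoulli$(p_j)$ symbols on write $j\le\ell$ makes the last write a Z-channel with crossover probability $p_1\cdots p_\ell$. The direct part follows from Lemma~\ref{lem:std}.

For the converse, let $\bX_1,\ldots,\bX_{\ell+1}$ be independent and fix a cell $k$. The random variables $P_j=\Pr(X_{j,k}=1\mid\bX_j^{<k})$, $1\le j\le\ell$, are independent. Choose $p_j\in[0,1/2]$ with
\[
h(p_j)=\E h(P_j)=H\big(X_{j,k}\mid\bX_j^{<k}\big),
\]
and put $s=p_1\cdots p_\ell$. Applying Lemma~\ref{lem:mgl} to one factor at a time gives $\E\prod_jP_j\ge s$ and $\E h(\prod_jP_j)\ge h(s)$. Let $w=\Pr(X_{\ell+1,k}=0)$ and $z=\Pr(Y_k=0)$. Then $z=w(1-\E\prod_jP_j)\le w(1-s)$. The $k$-th term in the chain rule for $I(\bX_{\ell+1};\bY)$ is at most
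\[
H(Y_k)-H\big(Y_k\mid\bX_{\ell+1},\bX_1^{<k},\ldots,\bX_\ell^{<k}\big)=h(z)-w\,\E h\Big(\prod_jP_j\Big)\le h(z)-z\,\frac{h(s)}{1-s}\le\zeta(s).
\]
For $j\le\ell$, the $k$-th term in the chain rule for $I(\bX_j;\bY_j)=H(\bX_j)$ is $h(p_j)$. Average over $k$ and apply Lemma~\ref{lem:std}.
\end{IEEEproof}

\section{The EU:DIA Model in the Zero-Error Case}\label{sec:zero}

In this section we show that the zero-error sum-rate is bounded independently of the number of writes. An EU:DIA decoder knows which cells were alive, and it sees the written word on exactly those cells. Zero-error codes are therefore the same as the following objects, with $M_j=|\cB_j|$.

\begin{definition}
A tuple $(\cB_1,\ldots,\cB_t)$ of nonempty subsets of $[2]^n$ is \emph{separating} if the following holds for every $j$ and every history $\bx_1\in\cB_1,\ldots,\bx_{j-1}\in\cB_{j-1}$. Any two distinct words of $\cB_j$ differ in some cell that is alive after this history is written.
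\end{definition}

\begin{theorem}\label{thm:zero}
For all $t\ge\ell\ge1$,
\[
\ell\le\cR^{EU:DIA,z}_{t,\ell}\le\frac{80}{9}\,\ell.
\]
\end{theorem}

The idea is to distinguish two kinds of writes. Those that store few bits per cell change carry $O(\ell n)$ bits in total. Those that store many bits per change keep a quarter of their bits when they are confined to a random sixteenth of the cells. If the second kind carried most of the information in a nearly optimal code, confining them would produce a code of larger sum-rate than the optimum. The next lemma is the confinement step.

\begin{lemma}\label{lem:fiber}
Let $\cA$ be a nonempty family of subsets of $\{1,\ldots,n\}$, each of size at most $W$. Let $T$ contain each element independently with probability $\theta\in(0,1)$. Let $G(T)$ be the largest size of a subfamily of $\cA$ on which the map $A\mapsto A\setminus T$ is constant. Then
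\[
\E\log G(T)\ge\log|\cA|-W\Big(1+\log\frac1\theta\Big).
\]
\end{lemma}
\begin{IEEEproof}
Let $A$ be uniform on $\cA$ and independent of $T$, and put $Y=A\cup T$. Let $L(Y)$ be the number of members of $\cA$ contained in $Y$. Every such member $A'$ satisfies $A'\setminus T\subseteq A$, so $A'\setminus T$ takes at most $2^W$ values. Hence $G(T)\ge2^{-W}L(Y)$. Since $A\subseteq Y$,
\[
\E\log L(Y)\ge H(A\mid Y)=\log|\cA|-I(A;Y).
\]
For $y\supseteq a$, we have $\Pr(Y=y\mid A=a)=\theta^{-|a|}\Pr(T=y)$. Therefore
\[
I(A;Y)\le\E\,D\big(P_{Y|A}\,\|\,P_T\big)=\E|A|\,\log\frac1\theta\le W\log\frac1\theta.
\]
Combining the three estimates proves the lemma.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:zero}]
For the lower bound, use $[2]^n$ on each of the first $\ell$ writes and a single word on every later write. For the upper bound, let $\phi=\cR^{EU:DIA,z}_{t,\ell}$. This is the supremum of $n^{-1}\sum_j\log|\cB_j|$ over all $n$ and all separating $t$-tuples, and it is at most $t$. Fix a separating tuple $(\cB_1,\ldots,\cB_t)$ of length $n$.

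\emph{Step 1: Freezing some of the writes.} We go through $j=1,\ldots,t$ and maintain an auxiliary ELM, which starts at $\boldsymbol 0$. Let $\bc_j$ be its state and $D_j$ its set of dead cells when we reach $j$. For $\bx\in\cB_j$, let
\[
\Delta_j(\bx)=\{k\notin D_j:x_k\ne c_{j,k}\},\qquad W_j=\max_{\bx\in\cB_j}|\Delta_j(\bx)|.
\]
If $\log|\cB_j|\le\frac{20}{3}W_j$, we call $j$ \emph{frozen}, choose $\bx_j^*\in\cB_j$ attaining $W_j$, and write it to the auxiliary memory. Otherwise we call $j$ \emph{free} and write nothing. A frozen write $j$ changes exactly $W_j$ cells, and the auxiliary memory admits at most $\ell n$ changes. Thus
\begin{equation}\label{eq:frozen}
\sum_{j\text{ frozen}}\log|\cB_j|\le\frac{20}{3}\,\ell n.
\end{equation}

Call a history \emph{consistent} if it uses $\bx_i^*$ on each of its frozen writes $i$. A cell that receives the bits $b_1,\ldots,b_m$ is dead exactly when the sequence $0,b_1,\ldots,b_m$ has at least $\ell$ alternations. Inserting further bits cannot decrease the number of alternations. It follows that
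\begin{equation}\label{eq:dead}
\text{every cell of $D_j$ is dead after every consistent history of $j-1$ writes.}
\end{equation}
Since the tuple is separating, distinct words of $\cB_j$ must then differ outside $D_j$. So $\Delta_j$ is injective on $\cB_j$.

\emph{Step 2: Confining the free writes.} Let $T$ contain each cell independently with probability $1/16$. For each free $j$, let $\cB'_j$ be a largest subset of $\cB_j$ on which $\Delta_j(\bx)\setminus T$ is constant. The words of $\cB'_j$ agree outside $D_j\cup T$. Apply Lemma~\ref{lem:fiber} to the family $\Delta_j(\cB_j)$, and recall that $W_j<\frac{3}{20}\log|\cB_j|$. This gives
\begin{equation}\label{eq:quarter}
\E\log|\cB'_j|\ge\log|\cB_j|-5W_j\ge\frac14\log|\cB_j|.
\end{equation}
For each frozen $j$, let $\cB'_j=\{\bx_j^*\}$.

\emph{Step 3: The confined code.} Fix $T$. Take any history from $\cB'_1,\ldots,\cB'_{j-1}$ and two distinct words of $\cB'_j$. They differ in some cell $k$ that is alive after this history. The history is consistent, so $k\notin D_j$ by~\eqref{eq:dead}. Since the two words agree outside $D_j\cup T$, we have $k\in T$.

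Whether $k$ is alive depends only on the bits written to $k$. Hence the projection onto $T$ is injective on each $\cB'_j$, and the projected sets form a separating $t$-tuple of length $|T|$. By the definition of $\phi$,
\[
\sum_j\log|\cB'_j|\le\phi\,|T|.
\]
This also holds when $T$ is empty, because then every $\cB'_j$ is a singleton. Taking expectations and using~\eqref{eq:quarter}, we obtain
\[
\sum_{j\text{ free}}\log|\cB_j|\le4\phi\,\E|T|=\frac{\phi n}{4}.
\]
Together with~\eqref{eq:frozen}, this shows that $n^{-1}\sum_j\log|\cB_j|\le\frac{20}{3}\ell+\frac{\phi}{4}$. Taking the supremum over all separating tuples gives $\phi\le\frac{20}{3}\ell+\frac{\phi}{4}$. Since $\phi$ is finite, $\phi\le\frac{80}{9}\ell$.
\end{IEEEproof}

\begin{corollary}\label{cor:qary}
For all $q\ge2$ and $t\ge q-1$, we have $q-1\le\cR^{EU:DI,z}_t(q)\le\frac{80}{9}(q-1)$.
\end{corollary}
\begin{IEEEproof}
For the lower bound, store one bit per cell on write $j\le q-1$ using the levels $j-1$ and $j$. For the upper bound, replace each level $x$ by the binary word $(\ind\{x\ge1\},\ldots,\ind\{x\ge q-1\})$. This turns the maximum into the bitwise OR. A zero-error $q$-ary code of length $n$ thus becomes a zero-error binary code of length $(q-1)n$, and Theorem~\ref{thm:zero} applies with $\ell=1$.
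\end{IEEEproof}

\begin{remark}
For $\ell=1$, Theorem~\ref{thm:zero} is the following statement about families $\cB_1,\ldots,\cB_t$ of subsets of an $n$-set. Suppose that $B\mathbin{\triangle}B'\not\subseteq B_1\cup\cdots\cup B_{j-1}$ for all $j$, all distinct $B,B'\in\cB_j$, and all $B_i\in\cB_i$. Then $\prod_j|\cB_j|\le2^{80n/9}$, whatever the number of families.
\end{remark}

\begin{remark}
One may also let an uninformed encoder specify which cells to toggle, in place of their new values. Theorem~\ref{thm:zero} holds for this variant too. In the proof, replace $\bc_j$ by $\boldsymbol 0$ in the definition of $\Delta_j$, and count ones in place of alternations.
\end{remark}

\section{A Comparison between the Zero-Error and the $\epsilon$-Error Cases}\label{sec:comp}

We first note that the gap between the two error criteria is unbounded for every $\ell$.

\begin{proposition}\label{prop:eps}
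For all $t\ge\ell\ge1$, we have $\cR^{EU:DIA,\epsilon}_{t,\ell}\ge\frac{\ell}{8}\log\frac{4t}{\ell}$.
\end{proposition}
\begin{IEEEproof}
Write independent Bernoulli$(p)$ symbols with $p=\ell/(4t)$. Each written $1$ accounts for at most two changes, so the expected number of changes of a cell is at most $\ell/2$. By Markov's inequality, the cell is alive before each write with probability at least $1/2$. Lemma~\ref{lem:std} gives the sum-rate $t\,h(p)/2\ge(tp/2)\log(1/p)$.
\end{IEEEproof}

For the binary WOM, $\cR^{EU:DIA,\epsilon}_{t,1}=\log(t+1)$~\cite{WWZK84}, so Theorem~\ref{thm:zero} separates the two cases only for large $t$. The next theorem covers every $t\ge3$. It uses a sequential coupling of the kind introduced by Marton~\cite{M86}.

\begin{theorem}\label{thm:strict}
For every $t\ge3$, we have $\cR^{EU:DIA,z}_{t,1}<\log(t+1)$.
\end{theorem}
\begin{IEEEproof}
Let $(\cB_1,\ldots,\cB_t)$ be separating, and let $\bX_j$ be independent and uniform on $\cB_j$. Let $\tau_k\in\{1,\ldots,t,\infty\}$ be the first write that sets cell $k$. The vector $\boldsymbol\tau$ determines all the states $\bY_j$, and hence all the messages. Thus $\sum_j\log|\cB_j|=H(\boldsymbol\tau)\le n\log(t+1)$. Applying the same count to writes $3,\ldots,t$ and the cells that are still alive gives
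\begin{equation}\label{eq:rest}
\sum_{j\ge3}\log|\cB_j|\le\big(n-|\bx_1\vee\bx_2|\big)\log(t-1)\qquad\text{for all }\bx_1\in\cB_1,\ \bx_2\in\cB_2.
\end{equation}

Suppose that there is a sequence of such tuples with sum-rate tending to $\log(t+1)$. Below, $o(n)$ denotes a quantity whose ratio to $n$ tends to $0$ along this sequence. Put $\alpha=1/(t+1)$.

The divergence of $\boldsymbol\tau$ from the uniform distribution is $o(n)$. By data processing, $\bY_1$ and $(\bY_1,\bY_2)$ have divergence $o(n)$ from the i.i.d.\ laws with single-cell probabilities $(\alpha,1-\alpha)$ and $(\alpha,\alpha,1-2\alpha)$, respectively. By convexity, their marginals averaged over the cells converge to these laws. Their entropies per cell then converge to the corresponding entropies, since entropy equals cross-entropy minus divergence. We have $H(\bY_1)=\log|\cB_1|$ and $H(\bY_1,\bY_2)=\log|\cB_1|+\log|\cB_2|$. With $\eta=(1-\alpha)h(1/t)>0$, it follows that
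\[
\log|\cB_2|=\eta n+o(n),\qquad\sum_{j\ge3}\log|\cB_j|=(1-2\alpha)\,n\log(t-1)+o(n),\qquad\E|\bY_2|=2\alpha n+o(n).
\]
Since $\log(t-1)>0$, inequality~\eqref{eq:rest} implies
\begin{equation}\label{eq:maxw}
\max_{\bx_1\in\cB_1,\,\bx_2\in\cB_2}|\bx_1\vee\bx_2|\le2\alpha n+o(n).
\end{equation}
We now construct a pair that violates~\eqref{eq:maxw}.

Let $P_k=\Pr(X_{1,k}=1\mid\bX_1^{<k})$ and $Q_k=\Pr(X_{2,k}=1\mid\bX_2^{<k})$. As $\bX_1=\bY_1$, the chain rule for divergence, Pinsker's inequality, and Cauchy--Schwarz give $\sum_k\E|P_k-\alpha|=o(n)$. By the independence of $\bX_1$ and $\bX_2$,
\begin{equation}\label{eq:indep}
\sum_k\E\big[\alpha+(1-\alpha)Q_k\big]=\E|\bY_2|+o(n)=2\alpha n+o(n).
\end{equation}
Also, $\log|\cB_2|=\sum_k\E h(Q_k)$ and $h(x)\le2\sqrt{x(1-x)}$. By Cauchy--Schwarz,
\begin{equation}\label{eq:var}
\sum_k\E\big[Q_k(1-Q_k)\big]\ge\eta^2n/4-o(n).
\end{equation}

Now generate the two words jointly, one cell at a time. Given both prefixes, set the two $k$-th bits with probabilities $P_k$ and $Q_k$, overlapping as little as possible. Each word keeps its law, and the OR of the two bits equals $1$ with conditional probability $\min\{1,P_k+Q_k\}$. For $x\in[0,1]$,
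\[
\min\{1,\alpha+x\}-\alpha-(1-\alpha)x=\min\{\alpha x,(1-\alpha)(1-x)\}\ge\alpha x(1-x).
\]
By~\eqref{eq:indep} and~\eqref{eq:var}, the expected weight of the OR of the coupled words is at least
\[
\sum_k\E\min\{1,\alpha+Q_k\}-\sum_k\E|P_k-\alpha|\ge\big(2\alpha+\alpha\eta^2/4\big)n-o(n).
\]
This contradicts~\eqref{eq:maxw}.
\end{IEEEproof}

These results might suggest that nothing is gained beyond the two-write sum-rate $\log3$. The following three-write code shows otherwise. It combines an inner parity check with the information-set idea of~\cite{T00}.

\begin{construction}\label{con:28}
Divide $n=3N$ cells into triples. Identify $\F_4$ with the four even-weight triples, with $0$ corresponding to $000$. Let $m=\lfloor3N/7\rfloor$. Choose a linear code $C\subseteq\F_4^N$ of dimension $N-m$ for which at least half of the subsets of $N-m$ coordinates are information sets. Such a code exists by averaging, since a random square matrix over $\F_4$ is invertible with probability more than $2/3$.
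\begin{itemize}
\item \textbf{First write:} $\cB_1$ consists of the words with at most one $1$ in each triple.
\item \textbf{Second write:} $\cB_2$ consists of the vectors in $\F_4^N$ whose set of zero coordinates is an information set of $C$.
\item \textbf{Third write:} $\cB_3=C$.
\end{itemize}
\end{construction}

\begin{proposition}\label{prop:28}
The tuple in Construction~\ref{con:28} is separating for $\ell=1$, and its sum-rate is at least $\frac13\log28-o(1)$ as $N\to\infty$.
\end{proposition}
\begin{IEEEproof}
Distinct even-weight triples differ in two cells, and the first write kills at most one cell per triple. So distinct words of $\cB_2$ differ in a live cell. Distinct words of $C$ differ in some triple of every information set, and hence in a triple where the second word was $000$. That triple still has at most one dead cell, so the two words differ in a live cell. Finally,
\[
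|\cB_1|\,|\cB_2|\,|\cB_3|\ge4^N\cdot\frac12\binom Nm3^m\cdot4^{N-m}=28^{N-o(N)}.
\]
\end{IEEEproof}

We summarize the binary case.

\begin{corollary}
Consider the binary WOM with an uninformed encoder and an informed decoder. For every $t\ge3$, its maximum zero-error sum-rate satisfies
\[
\log3<\frac13\log28\le\cR^{EU:DIA,z}_{t,1}<\min\{\log(t+1),\,9\}.
\]
In particular, its zero-error capacity region is a proper subset of its $\epsilon$-error capacity region.
\end{corollary}

\section{Conclusion}\label{sec:concl}

We determined the capacity region of the write-once memory with an uninformed encoder and decoder, for all numbers of writes and levels, and the corresponding ELM region for $t=\ell+1$. We also showed that an uninformed encoder can store only $\Theta(\ell)$ bits per cell with zero error, even with a fully informed decoder and arbitrarily many writes. With vanishing error, the same model has unbounded sum-rate.

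The zero-error result gives the order of the sum-rate and not its exact value. For the binary WOM, we know only that the limit as $t\to\infty$ lies between $\frac13\log28\approx1.602$ and $80/9$. The EU:DU region of an ELM remains open for $\ell\ge2$ and $t\ge\ell+2$. Our results also do not give the exact sum-rate of the EIP:DU model of~\cite{ELM}, in which the encoder reads the state but not the wear of the cells.

\appendix[Proof of Lemma~\ref{lem:mgl}]

By concavity, $h(\E P)\ge h(p)$, and hence $\E P\ge p$. The second claim is trivial for $c=0$, so let $c>0$. Put $P'=\min\{P,1-P\}$. Then $cP'\le cP$ and $cP'\le1-cP$, so $h(cP)\ge h(cP')$. Also $h(P')=h(P)$. Define $f$ on $[0,1]$ by $f(h(x))=h(cx)$ for $x\in[0,1/2]$. If $f$ is convex, then Jensen's inequality gives
\[
\E h(cP)\ge\E f(h(P'))\ge f(h(p))=h(cp).
\]

To prove convexity, let $L(x)=\ln\frac{1-x}{x}$. For $0<x<1/2$, we have $f'(h(x))=c\,L(cx)/L(x)$, and
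\[
\frac{d}{dx}\,\frac{L(cx)}{L(x)}=\frac{(1-cx)L(cx)-(1-x)L(x)}{x(1-x)(1-cx)L(x)^2}.
\]
The function $(1-x)L(x)$ is decreasing on $(0,1/2)$, since both factors are positive and decreasing. So the numerator is nonnegative. Thus $f'$ is nondecreasing, and the continuous function $f$ is convex.\hfill$\blacksquare$

\end{document}
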